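\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
\newtheorem{rk}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathcal H}
\newcommand{\vv}{\mathcal V}
\newcommand{\zz}{\mathcal Z}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Zeros of normal functions]{Zeros of admissible normal functions on
curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32G20, 14D07}

\begin{abstract}
We give a short proof of the theorem of Brosnan and Pearlstein that an
admissible normal function on a curve has algebraic zero locus. Starting from
Schmid's limit mixed Hodge structure, the proof comes down to counting the
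roots of a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a normal crossing divisor in a complex projective manifold $S$, and
let $\hh$ be a polarized variation of Hodge structure of weight $-1$ on $S-D$.
An admissible normal function $\nu$, in the sense of M.~Saito~\cite{S1}, is the
class of an extension
\begin{equation}\label{eq:ext}
   0\longrightarrow\hh\longrightarrow\vv
    \overset{\ep}{\longrightarrow}\Z(0)\longrightarrow 0
\end{equation}
of admissible variations of mixed Hodge structure. Its zero locus $\zz$
consists of the points $s\in S-D$ over which \eqref{eq:ext} splits. In other
words, $s\in\zz$ if and only if $F^0\vv_s$ contains an integral vector $v$ with
$\ep(v)=1$.

\begin{conjecture}[Green--Griffiths]
The set $\zz$ is algebraic.
\end{conjecture}

Brosnan and Pearlstein~\cite{BP1} proved this for curves, using an
$\mathrm{SL}_2$-orbit theorem for mixed variations. The purpose of this note is
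to give a short proof of their result (Theorem~\ref{thm:main}). The conjecture
is now known in every dimension, by work of Brosnan and Pearlstein~\cite{BP2},
Schnell~\cite{Schnell}, and Kato, Nakayama and Usui~\cite{KNU}. There is also a
proof by o-minimality~\cite{BBKT}.

For a curve $S$, the theorem follows at once from a local statement:
\begin{itemize}
\item[$(*)$] If $\zz$ accumulates at $p\in S$, then $\zz$ contains $\Delta-D$
for some disk $\Delta$ about $p$.
\end{itemize}
To prove $(*)$, write a local coordinate at $p$ as $s=e^{2\pi i(x+iy)}$, and
let $N$ be the logarithm of the monodromy. To a real vector $v\in F^0\vv_s$
with $\ep(v)=1$ we attach the polynomial $e^{-(x+ty)N}v$ in a new variable $t$.
If these polynomials were unbounded as $s\to0$, then after rescaling they would
have a non-zero limit. The Hodge components of highest weight of this limit
would have more roots at $t=\pm i$ than their degree allows. So the polynomials
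are bounded, and for integral $v$ this gives $(*)$.

The closest earlier argument is that of Saito~\cite{S2}, which treats smooth
$D$ and also avoids the mixed $\mathrm{SL}_2$-orbit theorem. It combines a
theorem of Green, Griffiths and Kerr~\cite{GGK} on the boundary value of $\nu$
with a norm estimate. Using two splittings of the limit weight filtration and
the primitive decomposition, Saito reduces that estimate in four steps to an
inequality for polynomials with small derivatives at two conjugate points
\cite[Lemma~2.5]{S2}. Our count of roots is the qualitative form of his
inequality. The idea of controlling the vectors $y^kN^kv$ by differentiation
and Griffiths transversality appears in Schnell's work
\cite[Theorem~B]{Schnell}. Following the real vector $v$ to the boundary is the
strategy of \cite{BP1}, and limits of rescaled sequences of Hodge classes are
used in \cite{CDK}.

What we add is the observation that, if one passes to the limit in a space of
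polynomials, the roots can be counted in a single pure Hodge structure. The
splittings, the reductions, the inequality and the theorem of \cite{GGK} are
then unnecessary. Beyond the definition of admissibility, we use only Schmid's
theorem that the \emph{pure} variation $\hh$ has a limit mixed Hodge structure,
on which the earlier proofs also depend.

\section{The Period Map near a Point}\label{sec:local}

From now on $S$ is a curve. Fix $p\in S$ and a coordinate disk
$\Delta=\{|s|<1\}$ centered at $p$ such that $\Delta^*=\Delta-\{p\}$ does not
meet $D$. An admissible variation has quasi-unipotent local monodromy, and
$(*)$ can be checked after a base change $s\mapsto s^d$. We therefore assume
that the monodromy of $\vv$ on $\Delta^*$ is unipotent.

Pull $\vv$ back to the upper half-plane by $s=e^{2\pi iz}$. Let
$H_\Z\subset V_\Z$ be the lattices of flat integral sections of $\hh$ and
$\vv$, taken modulo torsion, and let $F(z)$ be the Hodge filtration of $V_\C$
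at $z$. Then $F(z+1)=e^NF(z)$, where the monodromy logarithm $N$ is a nilpotent
endomorphism of $V_\R$ with image in $H_\R=\ker\ep$. Hence
\[
   \psi(s)=e^{-zN}F(z)
\]
is a holomorphic map from $\Delta^*$ to a flag variety of $V_\C$.

\subsection*{Admissibility}
By definition \cite{SZ,K}, the admissibility of $\vv$ at $p$ provides the
following.
\begin{itemize}
\item[(a)] The map $\psi$ extends holomorphically to $\Delta$, and
$F_\infty=\psi(0)$ induces on $H_\C$ the limit Hodge filtration of $\hh$.
\item[(b)] There is a finite increasing filtration $M$ of $V_\R$, with
$NM_k\subset M_{k-2}$, $\ep(M_{-1})=0$ and $\ep(M_0)=\R$, which induces on
$H_\R$ the monodromy filtration of $N$ centered at $-1$.
\end{itemize}
To make the last condition explicit, choose a Jordan basis for $N$ on $H_\R$.
It is a union of chains $h,Nh,\dots,N^\ell h$ with $N^{\ell+1}h=0$. Give the
vector $N^jh$ of such a chain the weight $-1+\ell-2j$. Then $M_k\cap H_\R$ is
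spanned by the basis vectors of weight at most $k$.

Schmid's theorem \cite[Theorem~6.16]{Schmid} (see \cite{SS} for another proof),
applied to $\hh$, reads:
\begin{itemize}
\item[(c)] For each $k$, the limit Hodge filtration of $\hh$ induces a pure
Hodge structure of weight $k$ on $\Gr^M_kH_\R$.
\end{itemize}
If $p\notin D$, then $N=0$ and (a)--(c) hold trivially, with $(F_\infty,M)$ the
mixed Hodge structure of $\vv_p$. Such points therefore need no separate
treatment.

\subsection*{Two consequences}
Let $\sigma$ be a holomorphic section of the bundle $\psi^q$ over $\Delta$.
Griffiths transversality, applied to the section $e^{zN}\sigma$ of $F^q$, gives
$N\sigma(s)+2\pi is\,\sigma'(s)\in\psi^{q-1}(s)$. Letting $s\to0$, we obtain the
familiar inclusion
\begin{equation}\label{eq:trans}
   NF^q_\infty\subset F^{q-1}_\infty .
\end{equation}
Condition (b) enters the proof through the next lemma.

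\begin{lemma}\label{lem:weight}
For every $k\geq0$, we have $H_\R\cap\ker N\cap N^kV_\R\subset M_{-1-k}$.
\end{lemma}

\begin{proof}
Choose $\xi\in M_0$ with $\ep(\xi)=1$. Then $N\xi\in M_{-2}\cap H_\R$. The first
vector of every chain has weight at least $-1$, so $N\xi\in NH_\R$. Thus
$NV_\R=NH_\R$, and the space in question equals $\ker N\cap N^kH_\R$. This is
spanned by the last vectors $N^\ell h$ of the chains with $\ell\geq k$, and
these have weight $-1-\ell\leq-1-k$.
\end{proof}

\section{Limiting Polynomials}

In this section we bound the real vectors of $F^0(z)$ which lift $1\in\Z(0)$.
For $z=x+iy$ and $v\in V_\R$, put
\[
   P_{z,v}(t)=e^{-(x+ty)N}v
             =\sum_{k\geq0}\frac{(-yt)^k}{k!}\,N^ke^{-xN}v .
\]
This belongs to the finite-dimensional real vector space of polynomials of
degree less than $\dim V_\R$ with coefficients in $V_\R$. Fix a norm
$\|\cdot\|$ on that space. The polynomial $P=P_{z,v}$ depends linearly on $v$
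and satisfies
\begin{equation}\label{eq:P}
   P'=-yNP,\qquad P(i)=e^{-zN}v,\qquad \ep(P(t))=\ep(v).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $z_n=x_n+iy_n$ with $y_n\to\infty$, and let $v_n\in V_\R\cap F^0(z_n)$.
Suppose that $P_n=P_{z_n,v_n}$ converges to $P=\sum_k u_kt^k$. Then
\begin{equation}\label{eq:limit}
   u_k\in\ker N\cap N^kV_\R\quad\text{and}\quad
   P^{(k)}(i)\in F_\infty^{-k}\qquad\text{for all }k\geq0.
\end{equation}
\end{lemma}

\begin{proof}
The coefficient of $t^k$ in $P_n$ lies in $N^kV_\R$, and $NP_n=-P_n'/y_n$ tends
to $0$. This gives the first condition.

By \eqref{eq:P}, the bounded vectors $P_n(i)$ lie in $\psi^0(s_n)$, where
$s_n=e^{2\pi iz_n}$. Since $\psi$ is holomorphic at $0$, we can write
$P_n(i)=f_n+O(|s_n|)$ with $f_n\in F^0_\infty$. Therefore
\[
   P_n^{(k)}(i)=(-y_nN)^kP_n(i)
               =(-y_nN)^kf_n+O\bigl(y_n^k\,e^{-2\pi y_n}\bigr).
\]
On the right, the first term lies in $F^{-k}_\infty$ by \eqref{eq:trans}, and
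the second tends to $0$. Hence $P^{(k)}(i)\in F_\infty^{-k}$.
\end{proof}

\begin{lemma}\label{lem:roots}
If $P=\sum_k u_kt^k$ has coefficients in $H_\R$ and satisfies \eqref{eq:limit},
then $P=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:weight}, $u_k\in M_{-1-k}$. Suppose that $P\neq0$, and let
$m\geq1$ be the largest integer such that every $u_k$ lies in $M_{-m}$. Reducing
modulo $M_{-m-1}$ gives a non-zero polynomial $R$ with coefficients in
$\Gr^M_{-m}H_\R$. Since $u_k\in M_{-m-1}$ for $k\geq m$, we have $\deg R<m$.

Using (c), write $R=\sum_{a+b=m}R_{a,b}$, where the coefficients of $R_{a,b}$
have Hodge type $(-a,-b)$. If $k<a$, then an element of $F_\infty^{-k}$ has no
component of this type. So, by \eqref{eq:limit}, $R_{a,b}$ vanishes to order at
least $a$ at $t=i$ (an empty condition if $a\leq0$). As $R$ is real,
$R_{a,b}(t)=\overline{R_{b,a}(\bar t)}$, and so $R_{a,b}$ also vanishes to order
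at least $b$ at $t=-i$. Thus $R_{a,b}$ has at least $a+b=m$ roots, counted with
multiplicity, and its degree is less than $m$. Hence every $R_{a,b}$ is zero, a
contradiction.
\end{proof}

\begin{thm}\label{thm:bound}
Let $z_n=x_n+iy_n$ with $0\leq x_n\leq1$ and $y_n\to\infty$. Let
$v_n\in V_\R\cap F^0(z_n)$ satisfy $\ep(v_n)=1$. Then the polynomials
$P_n=P_{z_n,v_n}$ are bounded. In particular, the sequences $v_n$ and $y_nNv_n$
are bounded.
\end{thm}

\begin{proof}
Suppose not. Along a subsequence, $c_n=\|P_n\|\to\infty$ and $P_n/c_n$ converges
to a polynomial $P$ of norm $1$. By Lemma~\ref{lem:limit}, applied to the
vectors $v_n/c_n$, this limit satisfies \eqref{eq:limit}. Its coefficients lie
in $H_\R$, because $\ep(P(t))=\lim1/c_n=0$. This contradicts
Lemma~\ref{lem:roots}. The last assertion follows from $v_n=e^{x_nN}P_n(0)$ and
$y_nNv_n=-e^{x_nN}P_n'(0)$.
\end{proof}

The next two remarks are not needed for the main theorem.

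\begin{rk}
We also recover the existence of the limiting grading of \cite{BP1}. As $\hh$
has weight $-1$, there is a unique $v(z)\in V_\R\cap F^0(z)$ with
$\ep(v(z))=1$, and Deligne's grading at $z$ is $V_\R=\R v(z)\oplus H_\R$. The
polynomials $P_{z,v(z)}$ stay bounded as $y\to\infty$ with $0\leq x\leq1$. By
Lemma~\ref{lem:limit}, the difference of any two of their limit points satisfies
the hypotheses of Lemma~\ref{lem:roots}. So they converge to a single polynomial
$P$. Since $NP=0$, the vector $v(z)=e^{xN}P_{z,v(z)}(0)$ converges to $P(0)$.
\end{rk}

\begin{rk}
Theorems~\ref{thm:bound} and~\ref{thm:main} hold for $\hh$ of any weight $w<0$.
The vector $N^jh$ of a chain now has weight $w+\ell-2j$, and only the proof of
Lemma~\ref{lem:weight} for $k\geq1$ has to be changed. Write an element of
$\ker N\cap N^kV_\R$ as $N^k\eta+cN^k\xi$ with $\eta\in H_\R$. Then
$N^k\xi\in M_{-2k}$ and $N^{k+1}\eta=-cN^{k+1}\xi\in M_{-2k-2}$. Consider a basis
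vector occurring in $N^k\eta$. If it ends a chain, then $\ell\geq k$ and its
weight is at most $w-k$. Otherwise its image under $N$ occurs in $N^{k+1}\eta$,
so its weight is at most $-2k$. Both $w-k$ and $-2k$ are at most $-1-k$, which
proves the lemma.
\end{rk}

\section{The Zero Locus}

We now prove $(*)$, keeping the notation of \S\ref{sec:local}. Suppose that
$s_n\in\zz\cap\Delta^*$ tends to $0$. Write $s_n=e^{2\pi iz_n}$ with
$z_n=x_n+iy_n$ and $0\leq x_n\leq1$, and choose $v_n\in V_\Z\cap F^0(z_n)$ with
$\ep(v_n)=1$. By Theorem~\ref{thm:bound}, the $v_n$ form a bounded sequence in a
lattice. After passing to a subsequence, they are all equal to one vector $v$.
By the same theorem $y_nNv$ is bounded, so $Nv=0$. Thus $v$ is a single-valued
flat section of $\vv$ over $\Delta-D$, and
\[
   v=e^{-z_nN}v\in\psi^0(s_n)\qquad\text{for all }n.
\]
The image of $v$ in $V_\C/\psi^0(s)$ is a holomorphic section of a vector bundle
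on the whole disk $\Delta$. Its zeros accumulate at $0$, so it vanishes
identically. Since $e^{zN}v=v$, it follows that $v\in F^0\vv_s$ for every
$s\in\Delta-D$. This proves $(*)$, and the main theorem follows.

\begin{thm}[Brosnan--Pearlstein]\label{thm:main}
Let $S$ be a complex projective curve, let $D\subset S$ be a finite set such
that $S-D$ is smooth, and let $\nu$ be an admissible normal function on $S-D$.
Then its zero locus $\zz$ is algebraic. More precisely, on each connected
component of $S-D$, either $\nu$ has finitely many zeros or it vanishes
identically.
\end{thm}

\begin{proof}
Replacing $S$ by a component of its normalization, we may assume that $S$ is
smooth and connected. The set $A$ of accumulation points of $\zz$ in $S$ is
closed, and by $(*)$ it is open. If $A$ is empty, then $\zz$ is finite, because
$S$ is compact. Otherwise $A=S$, and $(*)$ gives $\zz=S-D$.
\end{proof}

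\end{document}
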